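\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Size-Resolved and Off-Forward Momentum Sum Rules in QCD for a Photon Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum sum rule gives the total momentum of the quarks and gluons in a photon in terms of $\sigma(e^+e^-\to{\rm hadrons})$. We show that the same cross section constrains how this momentum is distributed in the transverse plane. For any virtuality and polarization we derive a sum rule, with a non-negative remainder, for the momentum carried by configurations larger than a given size. It is ultraviolet finite and involves no expansion in $\alpha_s$. The resulting upper bound is optimal and becomes an equality in a scale-invariant theory. It extends the momentum sum rule, as a two-sided bound, to all spacelike momentum transfers. In particular, the slope of the hadronic gravitational form factor of a real photon cannot exceed the slope of the hadronic vacuum polarization. We compare this limit with common models of the photon.
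\end{abstract}

\maketitle

The purpose of this Letter is to resolve the momentum sum rule (MSR) for a photon target in transverse size, and to extend it to nonzero momentum transfer. One might expect a fluctuation of mass $M$ to have a size of order $1/M$, so that annihilation data would fix the size of the photon as well as its parton momentum. For individual states this is false, since an excited hadron is both heavy and large. We shall see that it holds, as a sharp upper bound, for the coherent superposition of states which makes up the photon.

The forward MSR is due to Frankfurt and Gurvich \cite{FG} and to Schuler and Sj\"ostrand \cite{SaS}. Its scale dependence follows from the three-loop kernels of Ref.~\cite{MVV}, and it is still discussed as a constraint on fits \cite{VALO}. Away from the forward direction, the momentum distribution of the photon has been computed for a free fermion pair \cite{BG,GPD,FC,JMN}. For light quarks this omits the hadronic component, on which we know of no model-independent upper limit.

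We work to first order in $\alpha\equiv\alpha_{\rm em}$. The target has virtuality $P^2\ge0$ and polarization $\lambda={\rm T}$ (helicity $\pm1$) or ${\rm L}$. Let $H=M^2\ge0$ be the QCD mass-squared operator. Let $|j\rangle$ be the state created from the vacuum by $e\,\epsilon_\lambda\cdot j(0)$ at fixed $p^+$ and ${\bf p}_\perp$, in the gauge $\epsilon^+=0$. The hadronic part of the photon wave function is then $\psi=(H+P^2)^{-1}|j\rangle$. Inserting hadronic states and using current conservation gives its mass distribution,
\begin{equation}
\langle\psi|f(H)|\psi\rangle=\int d\omega_\lambda(s)f(s),\qquad
d\omega_{\rm T}=\frac{s^2\sigma_h(s)\,ds}{4\pi^2\alpha\,(s+P^2)^2},\qquad
d\omega_{\rm L}=\frac{P^2}{s}\,d\omega_{\rm T},
\label{omega}
\end{equation}
where $\sigma_h=\sigma(e^+e^-\to{\rm hadrons})$. The subtracted vacuum polarization is
\begin{equation}
\Pi(P^2)\equiv\Delta\alpha_{\rm had}(-P^2)=\frac{P^2}{4\pi^2\alpha}\int\frac{\sigma_h(s)\,ds}{s+P^2}.
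\end{equation}

We denote by $S^\lambda$ and $G^\lambda$ the singlet quark and gluon generalized parton distributions at zero skewness and $t=-\Delta^2$. The initial and final photons have the same virtuality and helicity. The momentum sum is the matrix element of $T^{++}$, that is, a gravitational form factor. In terms of the momentum fractions $x_i$ and the impact parameters ${\bf b}_i$, measured from the center of momentum, it reads \cite{Soper}
\begin{equation}
A_\lambda(t)\equiv\int_0^1dx\,x\,[S^\lambda(x,t)+G^\lambda(x,t)]
=\langle\psi|\sum_ix_i\,e^{i{\bf\Delta}\cdot{\bf b}_i}|\psi\rangle .
\label{A}
\end{equation}
The MSR of Ref.~\cite{FG} is $A_\lambda(0)=\int d\omega_\lambda$. For $\lambda={\rm T}$ this integral diverges, and only its differences between two virtualities are given by the data alone. We define the size $R$ of a configuration, and the momentum carried by all configurations larger than $\rho$, by
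\begin{equation}
R^2=\sum_ix_i{\bf b}_i^2,\qquad N_\lambda(\rho)=\|\theta(R>\rho)\psi\|^2 .
\end{equation}
For two partons $R$ is the variable $\zeta$ of light-front holography \cite{BdT}. We write $\langle X\rangle_\lambda=\langle\psi|X|\psi\rangle$, without dividing by the norm. Thus $A'_\lambda(0)=\langle R^2\rangle_\lambda/4$.

Consider first QED with one lepton of mass $m$, where the wave functions are known \cite{BKS}. Put $\bar x=1-x$ and $\kappa^2=P^2+m^2/(x\bar x)$, so that $\Pi'=(2\alpha/\pi)\int dx\,x\bar x/\kappa^2$. For a longitudinal photon,
\begin{equation}
-\frac{dN_{\rm L}}{d\rho}=\frac{4\alpha}{\pi}P^2\rho\int_0^1dx\,x\bar x\,K_0^2(\kappa\rho),
\qquad A'_{\rm L}(0)=-\frac16P^2\Pi''(P^2),
\label{QEDL}
\end{equation}
where we used $\int_0^\infty u^3K_0^2\,du=1/3$. For a transverse photon,
\begin{equation}
-\frac{dN_{\rm T}}{d\rho}=\frac{\alpha}{\pi}\rho\int_0^1dx
\left[(x^2+\bar x^2)\kappa^2K_1^2(\kappa\rho)+\frac{m^2}{x\bar x}K_0^2(\kappa\rho)\right].
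\label{QEDT}
\end{equation}
With $\int_0^\infty u^3K_1^2\,du=2/3$ this gives, at $P^2=0$,
\begin{equation}
A'_{\rm T}(0)=\frac{11\alpha}{360\pi m^2}=\frac{11}{24}\,\Pi'(0),
\label{QEDslope}
\end{equation}
in agreement with the known one-loop form factor \cite{BG,FC,JMN}.

These formulas show what has to be generalized. The divergence of the transverse MSR comes only from $\rho\to0$, and $N_{\rm T}(\rho)$ is finite for every $\rho>0$. The pair is created at $R=0$ and spreads out under a mass operator whose kinetic term is $-\partial_R^2$. The coefficient of this term is the same for all $x$.

The derivation in QCD has two steps. The first is to show that the last two properties hold for any number of interacting partons. In the gauge $A^+=0$ the independent fields are the good quark components $q$ and the transverse gluon fields $A_k$, and \cite{BPP}
\begin{align}
T^{++}&=\sqrt2\,q^\dagger i\partial_-q+(\partial_-A_k)^2,\nonumber\\
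P^-&=\int dx^-d^2y\left[\frac1{\sqrt2}\,\chi^\dagger\frac1{i\partial_-}\chi+\frac12{\cal E}^2+\frac12F_{12}^2\right].
\end{align}
Here $\chi=(m-i\gamma^kD_k)q$ and ${\cal E}=\partial_-^{-1}(D_k\partial_-A_k-g_sj_c^+)$, with $j_c$ the quark color current. The operators
\begin{equation}
E[f]=\int dx^-d^2y\,f({\bf y})\,T^{++}
\end{equation}
are gauge invariant, annihilate the vacuum and commute with each other. They generate the shifts $x^-\to x^-+f({\bf y})$.

The only effect of such a shift on $P^-$ is $\partial_k\to\partial_k+v_k\partial_-$, with ${\bf v}=\nabla f$. It changes $\chi$ by $-i\gamma^kv_k\partial_-q$, ${\cal E}$ by ${\bf v}\cdot\partial_-{\bf A}$, and $F_{12}$ by ${\bf v}\times\partial_-{\bf A}$. The terms quadratic in ${\bf v}$ add up to $\frac12{\bf v}^2T^{++}$. Hence
\begin{equation}
[E[f],[E[h],P^-]]=-E[\nabla f\cdot\nabla h].
\label{EEP}
\end{equation}
Neither the coupling nor the masses appear. The argument works in any number of transverse dimensions and $T^{++}$ is not renormalized in QCD, so Eq.~(\ref{EEP}) is preserved by dimensional regularization. It also follows from $\partial_\mu T^{\mu+}=0$ and the light-ray algebra found for conformal theories in Refs.~\cite{CTT,CS}.

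Write $\overline f=E[f]/P^+=\sum_ix_if({\bf y}_i)$ and ${\cal B}(X,Y)=-\frac12[X,[Y,H]]$. Using $H=2P^+P^--{\bf P}_\perp^2$ and $[E[f],{\bf P}_\perp]=iE[\nabla f]$, we find
\begin{equation}
{\cal B}(\overline f,\overline h)=\overline{\nabla f\cdot\nabla h}-\overline{\nabla f}\cdot\overline{\nabla h}.
\end{equation}
The right-hand side commutes with every $E$, so ${\cal B}$ obeys the chain rule in each argument. It vanishes if $f$ is linear. Since $R^2=\overline{{\bf y}^2}-\overline{\bf y}^{\,2}$, it follows that ${\cal B}(R^2,R^2)=4R^2$. For a real function $g(R)$ this means ${\cal B}(g,g)=g'^2$, or
\begin{equation}
gHg=\tfrac12(g^2H+Hg^2)+g'(R)^2 .
\label{loc}
\end{equation}

The currents $j^+$ and $j^k$ are local in ${\bf y}$ and contain at most one transverse derivative. They create all their partons at one transverse point, so that
\begin{equation}
R^2|j\rangle=0 .
\label{point}
\end{equation}
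The state $|j\rangle$ is not normalizable. We use Eq.~(\ref{point}) in the form that $\langle\varphi|j\rangle=0$ whenever $\varphi$ has a rapidly decreasing mass distribution and no component with $R<\varepsilon$, for some $\varepsilon>0$.

As is usual in null-plane current algebra, we take $H$ and $R$ to be self-adjoint and Eqs.~(\ref{loc}) and (\ref{point}) to hold beyond perturbation theory. Together with $H\ge0$, these are the only dynamical inputs to the sum rule.

The second step is to show that $\cos\tau M$ changes $R$ by at most $|\tau|$. We adapt the methods of Refs.~\cite{CT,CGT}, which were developed for Schr\"odinger and Laplace operators. Let $\varphi_1$ and $\varphi_2$ be unit vectors supported at $R\le\rho_1$ and $R\ge\rho_1+d$ respectively, with $\rho_1,d>0$. For $k>1/d$ put $k_0=k-1/d$ and $\xi=(H+k^2)^{-1}\varphi_1$. Choose $g=e^{k_0h(R)}$, where $h=0$ below $\rho_1$, $h=d$ above $\rho_1+d$, and $h$ is linear in between. Then $|g'|\le k_0g$ and $g\varphi_1=\varphi_1$. From $H\ge0$ and Eq.~(\ref{loc}),
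\begin{equation}
(k^2-k_0^2)\|g\xi\|^2\le\langle g\xi|H+k^2|g\xi\rangle-\|g'\xi\|^2
={\rm Re}\,\langle g^2\xi|\varphi_1\rangle\le\|g\xi\| .
\end{equation}
Also $|\langle\varphi_2|\xi\rangle|\le e^{-k_0d}\|g\xi\|$ and $k/(k^2-k_0^2)\le d$. The function $C(\tau)=\langle\varphi_2|\cos\tau M|\varphi_1\rangle$ therefore satisfies
\begin{equation}
\left|\int_0^\infty d\tau\,e^{-k\tau}C(\tau)\right|=k\,|\langle\varphi_2|\xi\rangle|\le d\,e^{1-kd}.
\end{equation}
Since $|C|\le1$, the region $\tau>d$ contributes at most $e^{-kd}/k$. So the function $V(k)=\int_0^dd\tau\,e^{k(d-\tau)}C(\tau)$ is bounded on the positive real axis. It is entire, of exponential type, and bounded for ${\rm Re}\,k\le0$. The Phragm\'en--Lindel\"of theorem, applied to the two remaining quadrants, shows that it is bounded everywhere and hence constant. The limit $k\to-\infty$ gives $V=0$. Thus
\begin{equation}
\langle\varphi_2|\cos\tau M|\varphi_1\rangle=0\qquad\mbox{for }|\tau|\le d .
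\label{speed}
\end{equation}

We call $W(s)$ a window of range $\rho$ if it is entire and
\begin{equation}
W(-P^2)=1,\qquad |W(k^2)|\le{\rm const}\,(1+|k|)^n e^{\rho|{\rm Im}\,k|},\qquad \int d\omega_\lambda|W|^2<\infty
\label{window}
\end{equation}
for some $n$. An example is $\sin u/u$ with $u=\rho\sqrt{s+P^2}$. The function $F(s)=[1-W(s)]/(s+P^2)$ is entire with the same growth, and
\begin{equation}
\psi=W(H)\psi+F(H)|j\rangle .
\label{split}
\end{equation}

We regulate this equation by a factor $\eta(\varepsilon M)$. Here $\eta$ is the Fourier transform of a smooth, even, non-negative function supported in $[-1,1]$, with $\eta(0)=1$. By the Paley--Wiener theorem, $\eta(\varepsilon k)F(k^2)$ decreases rapidly and is a superposition of $\cos\tau k$ with $\tau\le\rho+\varepsilon$. Let $\varphi$ be supported at $R\ge\rho+2\varepsilon$. By Eq.~(\ref{speed}), the state $[\eta(\varepsilon M)F(H)]^\dagger\varphi$ has no component with $R<\varepsilon$, so it is orthogonal to $|j\rangle$. The regulated last term of Eq.~(\ref{split}) therefore vanishes for $R\ge\rho+2\varepsilon$.

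The state $W(H)\psi$ is normalizable. We may thus project on $R>\rho'$ with $\rho'>\rho$, let $\varepsilon\to0$, and then let $\rho'\to\rho$. The result is
\begin{equation}
\theta(R>\rho)\,\psi=\theta(R>\rho)\,W(H)\psi .
\end{equation}
In particular $N_\lambda(\rho)$ is finite and independent of $\eta$. Taking the norm of $W(H)\psi$ with Eq.~(\ref{omega}), we arrive at the size-resolved MSR,
\begin{equation}
N_\lambda(\rho)+\|\theta(R\le\rho)W(H)\psi\|^2=\int d\omega_\lambda(s)\,|W(s)|^2 ,
\label{MSR}
\end{equation}
valid for every window of range $\rho$. The remainder is non-negative, so
\begin{equation}
N_\lambda(\rho)\le\inf_W\int d\omega_\lambda(s)\,|W(s)|^2 .
\label{bound}
\end{equation}
For $\lambda={\rm L}$ the choice $W=1$ in Eq.~(\ref{MSR}) returns the sum rule of Ref.~\cite{FG}. For $\lambda={\rm T}$ the window makes the integral converge, so no subtraction at large virtuality and no matching to the quark box are needed.

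Let us see when Eq.~(\ref{bound}) is an equality. Suppose that there is a single radial channel, $H=-\nabla^2+U(R)$ in two dimensions, with angular momentum $\ell=0$ for L and $\ell=1$ for T. This is the case in light-front holography \cite{BdT}. The regular eigenfunctions $\phi_s(R)\sim R^\ell$ are entire in $s$ and of exponential type $R$ in $\sqrt s$. Expanding in them gives $\theta(R\le\rho)\psi=F(H)|j\rangle$, with $F(s)\propto\int_0^\rho dR\,R\,\phi_s\psi$ of type $\rho$. Then $W=1-(s+P^2)F$ is a window, $W(H)\psi=\theta(R>\rho)\psi$, and the remainder vanishes. Such a system saturates Eq.~(\ref{bound}) for all $\rho$ and $P^2$ at once.

Now let $s\sigma_h(s)$ be constant above some $s_0$, as in Ref.~\cite{FG}, and arbitrary below it. The spectral measure then differs from the free one only on a finite interval. The Gel'fand--Levitan equation \cite{GL} has a regular kernel, and positivity of the measure makes it uniquely solvable. Its solution gives a potential $U$ with exactly this $\sigma_h$. For any such cross section, Eq.~(\ref{bound}) is therefore the strongest upper bound that follows from our inputs.

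Equality also holds at any coupling in a scale-invariant theory, such as massless QCD at a zero of the $\beta$ function, for $P^2>0$. The operator $D=(i/4)[H,R^2]$ is the internal part of $\int y^kT^{+k}$, which is a combination of the dilatation and the longitudinal boost. It closes with $H$ and $R^2$ into the algebra of conformal quantum mechanics \cite{DFF}. In particular $[D,H]=2iH$, and $D|j\rangle=i(\ell+1)|j\rangle$ because the conserved current has its canonical dimension. With Eq.~(\ref{point}) this gives
\begin{equation}
R^2f(H)|j\rangle=\left[4if'(H)D-4Hf''(H)\right]|j\rangle
=-4\left[Hf''+(\ell+1)f'\right]|j\rangle .
\end{equation}
This is the action of $R^2$ in a single channel with $U=0$. A Hankel transform of $1/(s+P^2)$ then yields
\begin{equation}
N_\lambda(\rho)=\frac{s\sigma_h}{2\pi^2\alpha}\int_{P\rho}^\infty du\,u\,K_\ell^2(u),
\label{CFT}
\end{equation}
where $s\sigma_h$ is a constant which contains all the dependence on the coupling. Equations (\ref{QEDL}) and (\ref{QEDT}) reduce to this at $m=0$.

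For applications it is convenient to have windows which do not depend on $\sigma_h$. For $\nu>0$ take
\begin{equation}
W=\Gamma(1+\nu)\,(2/u)^\nu J_\nu(u),\qquad u=\rho\sqrt{s+P^2}.
\label{Bessel}
\end{equation}
Multiply Eq.~(\ref{bound}) by $2\nu\rho^{2\nu-1}$, integrate over $\rho$, and use $\int_0^\infty J_\nu^2\,du/u=1/(2\nu)$. This gives
\begin{equation}
\langle R^{2\nu}\rangle_\lambda\le4^\nu\,\Gamma^2(1+\nu)\int\frac{d\omega_\lambda(s)}{(s+P^2)^\nu}.
\label{moments}
\end{equation}
No contact term is left at $R=0$. Indeed, with the regulator in place $N_\lambda(\rho)$ is $O(|\ln\rho|)$ uniformly in $\varepsilon$. For $\rho>4\varepsilon$ this follows from a window of range $\rho/2$, and for smaller $\rho$ from the norm of the regulated state. At $\nu=0$ the two sides of Eq.~(\ref{moments}) become those of the forward MSR. At $\nu=1$ we obtain
\begin{align}
0\le A'_{\rm L}(0)&\le-\tfrac12P^2\Pi''(P^2),\nonumber\\
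0\le A'_{\rm T}(0)&\le\Pi'(P^2)+\tfrac12P^2\Pi''(P^2).
\label{slopes}
\end{align}
The QED values (\ref{QEDL}) and (\ref{QEDslope}) are $1/3$ and $11/24$ of these limits. For massless leptons the transverse ratio is $2/3$.

There is a short check of the case $\nu=1$. Equation (\ref{loc}) with $g=R^2$, together with Eq.~(\ref{point}), gives $\langle R^2(H+P^2)R^2\rangle=4\langle R^2\rangle$. This is the analogue of the energy-weighted monopole sum rule of nuclear physics \cite{BLM}. The Schwarz inequality then gives $\langle R^2\rangle^2\le4\langle R^2\rangle\langle(H+P^2)^{-1}\rangle$, as before.

The constant 4 cannot be lowered for all spectra. Take one channel with $P^2=0$ and radial density $n=-dN/dR$. The Green function built from the solution $\sqrt n$ gives $\langle H^{-1}\rangle=\int dR\,N^2/n$. Let $n\propto1/R$ for $R<a$ and $n\propto R^{-3}$ for $a<R<a'$, with exponential decay on the scale $a'$ beyond. Then $\langle R^2\rangle$ and $\langle H^{-1}\rangle$ both grow as $\ln(a'/a)$, and their ratio tends to 4.

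We now turn to finite $t$. The ultraviolet counterterm of $A_{\rm T}$ is the $T^{++}$ of the free photon field, whose matrix element at zero skewness does not depend on $t$. So $A_\lambda(0)-A_\lambda(t)$ is independent of the factorization scale. For a target of definite helicity we may average Eq.~(\ref{A}) over the direction of ${\bf\Delta}$,
\begin{equation}
A_\lambda(0)-A_\lambda(t)=\Big\langle\sum_ix_i\,[1-J_0(\Delta b_i)]\Big\rangle_\lambda .
\end{equation}
We have $0\le1-J_0(z)\le\min(z^2/4,\gamma)$, where $\gamma=1-\min J_0\simeq1.403$. Since $\sum_ix_i=1$, the operator in brackets lies between $0$ and $\min(\Delta^2R^2/4,\gamma)$. The expectation value of the latter is $(\Delta^2/2)\int_0^{2\sqrt\gamma/\Delta}d\rho\,\rho\,N_\lambda(\rho)$. We insert the window (\ref{Bessel}) with $\nu=1$ and use $\int_0^z2J_1^2\,du/u=1-J_0^2(z)-J_1^2(z)$. For all $t<0$,
\begin{equation}
0\le A_\lambda(0)-A_\lambda(t)\le\int d\omega_\lambda(s)\,\frac{|t|}{s+P^2}\left[1-J_0^2(z)-J_1^2(z)\right],
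\qquad z^2=\frac{4\gamma(s+P^2)}{|t|}.
\label{off}
\end{equation}
The kernel does not exceed $\min\{|t|/(s+P^2),\gamma\}$. The two limits meet at $t=0$. At large $|t|$ in QED, the transverse upper limit has the same logarithmic growth as the one-loop form factor, with a coefficient larger by the factor $\gamma$.

Our main results are the size-resolved sum rule (\ref{MSR}), the optimal bound (\ref{bound}) and the off-forward form (\ref{off}). In real QCD we have not evaluated the remainder in Eq.~(\ref{MSR}), so the data give inequalities. For a real photon the simplest one is
\begin{equation}
0\le\frac{d}{dt}\int_0^1dx\,x\,[S^{\rm T}(x,t)+G^{\rm T}(x,t)]\,\Big|_{t=0}
\le\Pi'(0)=\frac1{4\pi^2\alpha}\int\frac{ds}{s}\,\sigma_h(s).
\label{real}
\end{equation}
A determination of the quark term would thus set an upper limit on the gluon term.

Finally we compare Eq.~(\ref{real}) with models of the real photon. Annihilation data give $\Pi'(0)/4\pi\alpha=0.0990(7)\,{\rm GeV}^{-2}$ \cite{Ben}, as quoted in Ref.~\cite{BMW}, whose lattice value is $0.100(3)\,{\rm GeV}^{-2}$. Hence
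\begin{equation}
A'_{\rm T}(0)\lesssim9.1\times10^{-3}\,{\rm GeV}^{-2},\qquad
\langle R^2\rangle_{\rm T}\lesssim5.0\,\alpha\,{\rm GeV}^{-2}\simeq(0.038\,{\rm fm})^2 .
\end{equation}
Dipole models use the free-pair wave function with an effective quark mass. For three flavors of mass $m$, Eq.~(\ref{QEDslope}) gives $\langle R^2\rangle_{\rm T}=11\alpha/(45\pi m^2)$. This wave function is therefore too wide to describe a real photon if $m<0.12$~GeV. The value $m=0.14$~GeV of Ref.~\cite{GBW} reaches 80\% of the limit. In the parametrization of Ref.~\cite{SaS} the vector mesons enter with total weight $0.55\alpha$, and the other components are added incoherently. The bound then requires the root mean square size $R$ of the vector meson component to be below $0.6$~fm.

\end{document}
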